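\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\e}{\mathbf e}
\newcommand{\x}{\mathbf x}
\newcommand{\fq}{\mathfrak q}
\newcommand{\va}{\mathsf a}
\newcommand{\vb}{\mathsf b}
\newcommand{\vm}{\mathsf m}
\newcommand{\tA}{\mathsf A}
\newcommand{\tB}{\mathsf B}
\newcommand{\tC}{\mathsf C}
\newcommand{\cH}{\mathcal H}
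\newcommand{\cF}{\mathcal F}
\newcommand{\TFT}{\mathrm{TFT}}

\title{The Bethe vacua of every hyperbolic word\\ and the modular data they determine}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Evans derived the modular data of the $S$-fold TQFT of a hyperbolic word in $L$ and $R$ from its Bethe vacua, up to the sign of $S$. His theorem has four hypotheses: the trace is odd, no Bethe class is degenerate, certain determinants do not vanish, and the fusion rules are those of the Evans--Gannon grafting. We remove the last three, show that the first is necessary, and find the sign.

For every word we construct all the Bethe vacua, degenerate ones included, and evaluate the handle-gluing and fibering operators exactly. These values are the vacuum column and the twists of a modular datum if and only if the trace is odd. In that case every such datum is the product of a pointed datum and the grafting of the two metric groups $\coker(\varphi\mp1)$. So the factorisation, the fusion rules and the class of the unit all follow from the Bethe equations. In Evans's normalisation the sign of $S$ is $(-1)^{\#R}$. For even trace the sum rule fails by an explicit amount, and we identify the missing labels.
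\end{abstract}

\section{Introduction}

\subsection{The problem}

Evans and Gannon \cite{EG11} described Haagerup--Izumi modular data as a grafting, built from two finite metric groups whose orders differ by $4$. Gang and Kim \cite{GK22} proposed non-unitary data of the same kind for the topological twist of $S$-fold theories. They used the dictionary of \cite{GKLSY21}, in which the simple objects are the Bethe vacua $\alpha$ and
\begin{equation}
S_{0\alpha}^2=\cH_\alpha^{-1},\qquad T_{\alpha\alpha}/T_{00}=\cF_\alpha/\cF_0 .
\label{eq:dict}
\end{equation}
Here $\cH$ is the handle-gluing operator, $\cF$ is the fibering operator and $0$ is the unit.

Evans \cite{Ev} extended the abelian Bethe system of \cite{GKL23} to every hyperbolic word $\varphi$, with metric groups $A_\mp=\coker(\varphi\mp1)$. His main theorem \cite[Theorem~19.5]{Ev} says that a factor $\TFT_0$ of the theory has, up to the sign of $S$, the modular data of the grafting of $A_-$ and $A_+$. Besides the dictionary it assumes that
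\begin{enumerate}
\item[(H1)] the trace of $\varphi$ is odd and at least $5$;
\item[(H2)] every nonzero kernel vector of $\varphi\mp1$ is non-degenerate;
\item[(H3)] a determinant attached to each $R$-run is nonzero at every class;
\item[(H4)] the theory is $\TFT_0$ times a pointed theory, and $\TFT_0$ has the grafting fusion rules.
\end{enumerate}
Only $6$ of the $102$ words of length at most $11$ that satisfy (H1) also satisfy (H2) \cite[Remark~19.9]{Ev}. The Haagerup--Izumi words $L^mR^m$ need a separate argument. It applies when $m\ge5$ and $m^2+4$ are both prime, and it assumes that $m-1$ further classes exist \cite[Corollary~19.7]{Ev}.

\subsection{This paper}

We prove the theorem for all words of odd trace without (H2)--(H4), and we show that it is false for all words of even trace.

A degenerate class leaves every compact set of the Bethe coordinates as the deformation parameter tends to $0$. We rewrite the deformed Bethe system as a fixed-point problem on a cubic surface. There the degenerate classes are ordinary simple fixed points, and no solution escapes to infinity. This removes (H2) and (H3). A generating function then reduces the fibering operator to a quadratic form. Finally a second-moment count shows that the Verlinde coefficients can only be integers if the fusion rules are those of a grafting. This removes (H4).

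\subsection{Main results}

Put $k=\tr\varphi=\lambda+\lambda^{-1}$ with $\lambda>1$, and put $N_\mp=|A_\mp|=k\mp2$, $n=\#L$ and $\e(x)=e^{2\pi ix}$. Let $\nu$ be the order of the $2$-torsion subgroup of $A_\mp$. It is the same for both signs, and $\nu=1$ exactly when $k$ is odd.

\smallskip\noindent\emph{A. The Bethe vacua of every word.}
\begin{enumerate}
\item[(A1)] There are exactly $2^n(k+2-\nu)$ Bethe vacua. Each is meromorphic in the deformation parameter, with leading term in closed form (Theorems~\ref{thm:classes} and~\ref{thm:complete}).
\item[(A2)] Apart from the two identity classes, every class belongs to a sector $A_\mp$ and has $\cH=2^nN_\mp$ (Theorem~\ref{thm:classes}).
\item[(A3)] Every vacuum has a label $g$ in the discriminant group of one of two even lattices of rank $n$, and $\cF=\e(\#R/24+\fq(g))$, where $\fq$ is the discriminant form (Theorem~\ref{thm:spins}).
\end{enumerate}

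\noindent\emph{B. The modular data} (Theorem~\ref{thm:main}).
\begin{enumerate}
\item[(B1)] Some modular datum satisfies \eqref{eq:dict} if and only if $k$ is odd.
\item[(B2)] Every such datum is the product of a pointed datum of rank $2^n$ and a datum $\TFT_0$, which is, up to relabelling, the grafting of $A_-$ and $A_+$.
\item[(B3)] With the unit and the central charge $\#L-6\#R$ of \cite{Ev}, the sign of $S_{00}$ is $(-1)^{\#R}$.
\end{enumerate}

\noindent\emph{C. The diagonal family.} These results apply to $L^mR^m$ for every odd $m$, including the Haagerup case $m=3$ (Corollary~\ref{cor:diag}).

\subsection{What is proved and what is assumed}

Our statements concern a polynomial system and finite matrices, and no proof uses a computer. The dictionary is the only physical input needed to read (B2) as a statement about a TQFT. We construct modular data and do not construct modular categories. We do not claim that the pointed factor is unique. For even trace we give a modular datum whose labels contain the Bethe vacua, and we do not claim that it is the only one.

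\subsection{Relation to the literature}

The identity classes and the closed form at non-degenerate classes are due to Evans \cite{Ev}. He also obtains $\cH$ at those classes under (H3), their spins modulo $\frac14$, and their completeness for words with no singleton run. He constructs most of the degenerate classes of $L^mR^m$ for prime $m$. His comparison with fixed points on the character variety rests on localisation; here it is an explicit change of variables. Jeong and Sohn \cite{JS26} find vacua by ans\"atze in the non-abelian description and label them using cyclic tridiagonal matrices. For $LR^{k-2}$ the sign in (B3) appears in the theta-function $S$-matrix of \cite{EvV}, where a vertex operator algebra realises the data for small $k$.

Several tools are borrowed. The passage between layered triangulations, shear coordinates and traces is well known \cite{Go09,DG13,NTY19}, and periodic points on the cubic surfaces are studied in \cite{CL09,IU09}. Lemma~\ref{lem:hill} is akin to the equality of the one-loop invariant and the torsion \cite{DGY23}. The datum of Section~\ref{sec:datum} is a non-unitary form of a construction of Grossman and Izumi \cite{GI19}; see also \cite{Sc26}. Gannon, Schopieray and Yadav \cite[\S5]{GSY26} recover a metric group from a fusion subalgebra of the centre of a Haagerup--Izumi category. Proposition~\ref{prop:rigid} follows the same outline, but starts from the dimensions and needs no category.

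\subsection{Organisation}

Part~\ref{part:setting} contains the definitions. Part~\ref{part:frames} rewrites the Bethe system. Part~\ref{part:results} proves (A1)--(A3). Part~\ref{part:modular} proves B and C and solves the example $LR^2$ by hand. Appendix~\ref{app:steps} proves two dilogarithm identities.

\part{Setting and the two metric groups}
\label{part:setting}

\section{The Bethe system and the dictionary}

This section recalls the system of \cite{Ev} and the facts about modular data that we use.

\subsection{The word}

Let $L=\begin{psmallmatrix}1&1\\0&1\end{psmallmatrix}$ and $R=\begin{psmallmatrix}1&0\\1&1\end{psmallmatrix}$. A \emph{word} is a cyclic word in which both letters occur, so $k\ge3$. After a rotation,
\[
\varphi=\ell_1\cdots\ell_r=R^{r_1}L\cdots R^{r_n}L,\qquad r_i\ge0 .
\]
Extend the letters periodically to all \emph{sites} $t\in\Z$. The sites of $R^{r_i}L$ form \emph{block} $i$. A sum or product marked $L$ or $R$ runs over the sites with that letter in one period.

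Define bases $(\va_t,\vb_t)$ of $\Z^2$ as follows. Start from $(\va_1,\vb_1)=(e_1,e_2)$ and put $\vm_t=\va_t+\vb_t$. From $t$ to $t+1$, the letter $\ell_t=L$ replaces $\vb_t$ by $\vm_t$, and $\ell_t=R$ replaces $\va_t$ by $\vm_t$. Then $\va_t\wedge\vb_t=1$, where $\wedge$ is the determinant, and the shift $t\mapsto t+r$ applies $\varphi$. We use the sign $\upsilon=\pm1$ in the sector $A_\mp$, so that $N_\mp=k-2\upsilon$.

\subsection{The Bethe data}

Let $z\in(\C^\times)^r$ and $Z_t=\log z_t$. Put $Q_t=2$ at $L$-sites and $Q_t=1$ at $R$-sites, and let $x_t=z_t^{-Q_t}$ be the \emph{shapes}. Let $Y_t$ be the sum of the $Z_s$ from $s=t$ to the end of the block, and put $y_t=e^{Y_t}$. All these have period $r$. The change from $Z$ to $Y$ is unimodular, and $x_t=y_t^{-2}$ at $L$-sites, $x_t=y_{t+1}/y_t$ at $R$-sites. The level matrix $K$ and the charge vector $\kappa$ are given by
\begin{equation}
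\tfrac12Z^{\mathsf T}KZ=\sum_RY_t^2+\sum_L\bigl(2Y_t^2-2Y_tY_{t+1}\bigr),\qquad \kappa\cdot Z=\sum_RY_t .
\label{eq:K}
\end{equation}
These are the matrix and the vector $c$ of \cite[Theorem~5.1]{Ev}. Indeed, the first sum expands to the fan block of each $R$-run, its ramp, and the term $2r_i$ on the diagonal at the following $L$. The second gives the diagonal $4$ at each $L$, and a coupling $-2$ from it to each site of the next block.

With $\eta=1+\epsilon$, the \emph{deformed Bethe equations} are
\begin{equation}
(1-x_t)^{Q_t}\prod_sz_s^{K_{st}}=\eta^{\kappa_t},\qquad t=1,\dots,r .
\label{eq:bethe}
\end{equation}
Following \cite[\S7]{Ev}, a \emph{Bethe vacuum} is a branch of solutions for small $\epsilon\ne0$. A \emph{class} consists of the $2^n$ vacua with the same shapes; they differ in the signs of $z_t$ at the $L$-sites.

Let $\Lambda(U)=\Li_2(e^U)+U\log(1-e^U)$ for $\operatorname{Re}U<0$, as in \cite{Za07}. It continues to a holomorphic function on $\C\smallsetminus2\pi i\Z$ with values in $\C/4\pi^2\Z$. It is regular at $0$, and
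\begin{equation}
d\Lambda=U\,d\log(1-e^U),\qquad \Lambda(U+2\pi i)=\Lambda(U)+2\pi i\log(1-e^U),\qquad\Lambda(0)=\tfrac{\pi^2}6 .
\label{eq:Lambda}
\end{equation}
Put $W=\prod_tz_t^{\kappa_t}=\prod_Ry_t$. The two operators of \cite[\S7]{Ev} are
\begin{gather*}
\cH=W^2\prod_t(1-x_t)\,\det\Bigl(K+\operatorname{diag}\frac{Q_t^2x_t}{1-x_t}\Bigr),\\
\cF=\e(\Psi/4\pi^2),\qquad\Psi=\sum_t\Lambda(-Q_tZ_t)-\tfrac12Z^{\mathsf T}KZ .
\end{gather*}
Their values $\cH_\alpha$, $\cF_\alpha$ at a vacuum are the limits as $\epsilon\to0$, taken with $\operatorname{Im}Z_t$ bounded.

\subsection{Modular data}

A \emph{modular datum} is a finite set of labels with a unit $0$, a symmetric unitary matrix $S$ and a diagonal unitary matrix $T$, subject to three conditions. The matrix $S^2=(ST)^3$ is a permutation $\alpha\mapsto\bar\alpha$. The entries $S_{0\alpha}$ are real and nonzero. The Verlinde numbers $N_{\alpha\beta}^\gamma=\sum_\mu S_{\alpha\mu}S_{\beta\mu}\bar S_{\gamma\mu}/S_{0\mu}$ are non-negative integers. Every modular category gives such a datum. A datum \emph{satisfies the dictionary} if its labels are the Bethe vacua and \eqref{eq:dict} holds.

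Put $\chi_\alpha(\mu)=S_{\alpha\mu}/S_{0\mu}$, $d_\alpha=\chi_\alpha(0)$ and $t_\alpha=T_{\alpha\alpha}/T_{00}$. The following facts are standard \cite{CG94,Ga05}.
\begin{enumerate}
\item[(M1)] The maps $\alpha\mapsto\chi_\alpha(\mu)$ are the characters of the fusion ring, and their values are algebraic integers. One of them is the Perron--Frobenius character $D$, and $|\chi_\alpha(\mu)|\le D_\alpha$. Also $S_{0\mu}^{-2}=\sum_\alpha|\chi_\alpha(\mu)|^2$.
\item[(M2)] Each automorphism $\sigma$ of $\overline\Q$ induces a permutation $\hat\sigma$ of the labels with $\sigma\chi_\alpha(\mu)=\chi_\alpha(\hat\sigma\mu)$ and $\sigma(S_{\alpha\mu}^2)=S_{\alpha,\hat\sigma\mu}^2$.
\item[(M3)] $t_\alpha t_\beta\bar S_{\alpha\beta}=\sum_\gamma N_{\alpha\beta}^\gamma t_\gamma S_{0\gamma}$.
\end{enumerate}
The balancing equation (M3) does not need the $N_{\alpha\beta}^\gamma$ to be integers. By $STS=T^{-1}ST^{-1}$ its right side is $T_{00}^{-2}(ST^{-1}S)_{\alpha\beta}$, and $ST^{-1}S=T\bar ST$.

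Let $(A'_\mp,q'_\mp)$ be metric groups of odd orders $N_\mp$, with bilinear forms $B'_\mp$. Their \emph{grafting} has labels $o$ (the unit), $b$, $a_x$ for $x\in(A'_-\smallsetminus0)/\pm$, and $c_w$ for $w\in(A'_+\smallsetminus0)/\pm$. Its twists are $1$, $1$, $\e(q'_-(x))$ and $\e(q'_+(w))$, and
\begin{equation}
S=\begin{pmatrix}
s_o&s_b&N_-^{-1/2}&-N_+^{-1/2}\\
s_b&s_o&N_-^{-1/2}&N_+^{-1/2}\\
N_-^{-1/2}&N_-^{-1/2}&2N_-^{-1/2}\cos2\pi B'_-(x,x')&0\\
-N_+^{-1/2}&N_+^{-1/2}&0&2N_+^{-1/2}\cos2\pi B'_+(w,w')
\end{pmatrix}.
\label{eq:graft}
\end{equation}
Here $s_o\pm s_b=N_\mp^{-1/2}$, so that $s_o^2=\lambda/(N_-N_+)$ and $s_b=s_o/\lambda$. This is the form of the grafting in \cite[Theorem~19.5]{Ev}.

\section{The two metric groups}

The groups $A_\mp$ label classes. This section defines the larger groups that label vacua. For $g\in\R^n$, extended by $g_{i+n}=\upsilon g_i$, put
\[
\fq_\mp(g)=\sum_{i=1}^n\bigl(r_ig_i^2+(g_{i+1}-g_i)^2\bigr)=\tfrac12g^{\mathsf T}K_\mp g,\qquad G_\mp=K_\mp^{-1}\Z^n/\Z^n .
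\]
The symmetric matrices $K_\mp$ are positive definite and have even entries. So $\fq_\mp$ is a non-degenerate quadratic form on $G_\mp$ with values in $\Q/\Z$, and Milgram's formula \cite{MH73} gives
\begin{equation}
\sum_{g\in G_\mp}\e(\fq_\mp(g))=|G_\mp|^{1/2}\,\e(n/8).
\label{eq:milgram}
\end{equation}
Both groups have the $2$-torsion subgroup $P=\frac12\Z^n/\Z^n$. The two forms agree on $P$, because $\fq_+-\fq_-=4g_1g_n$, so we often write $\fq$ for either. At $j_0=(\frac12,\dots,\frac12)$ we have $\fq(j_0)=\#R/4$.

Let $\hat A_\mp=\Hom(A_\mp,\R/\pi\Z)$, the group of additive $\theta:\Z^2\to\R/\pi\Z$ with $\theta\circ\varphi=\upsilon\theta$. Let $\vb^{(i)}$ be the common value of $\vb_t$ on block $i$. For odd $k$, the forms $q_\mp$ on $A_\mp$ of \cite[\S13]{Ev} are determined by $q_\mp(2x)=-(x\wedge\varphi x)/N_\mp$.

\begin{lemma}
\label{lem:groups}
\textup{(i)} The rule $\theta_g(\vb^{(i)})=2\pi g_i$ defines a surjection $G_\mp\to\hat A_\mp$ with kernel $P$. Hence $|G_\mp|=2^nN_\mp$, and $2\theta_g=0$ if and only if $4g=0$.

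\textup{(ii)} For odd $k$, $(G_\mp,\fq)$ is the orthogonal sum of $P$ and a copy of $(A_\mp,q_\mp)$. In particular $\fq$ is non-degenerate on $P$.
\end{lemma}

\begin{proof}
(i) The difference $\vb^{(i+1)}-\vb^{(i)}$ is the value of $\va_t$ at the $L$ of block $i$. Hence $\vb^{(i+1)}+\vb^{(i-1)}=(r_i+2)\vb^{(i)}$, and consecutive terms form a basis. So $\hat A_\mp$ is the group of solutions of this recurrence in $\R/\pi\Z$ that are multiplied by $\upsilon$ under $i\mapsto i+n$. Now use $(K_\mp g)_i=2\bigl((r_i+2)g_i-g_{i-1}-g_{i+1}\bigr)$.

(ii) For $x\in\Z^2$ put $\omega=(\varphi-\upsilon)^{-1}x$ and $\psi(e)=\omega\wedge e$. Since $\psi(\varphi e)=\varphi^{-1}\omega\wedge e$, the numbers $m_l=\psi(\varphi e_l)-\upsilon\psi(e_l)$ are integers. So $g_i=\psi(\vb^{(i)})$, $1\le i\le n$, defines an injective homomorphism $A_\mp\to G_\mp$. Its image is the odd part, which is orthogonal to $P$.

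The product $\psi(\va_t)\psi(\vb_t)$ increases by $\psi(\vb_t)^2$ at an $R$ and by $\psi(\va_t)^2$ at an $L$. These increments are the terms of $\fq(g)$, except that the last is $\psi(\varphi e_1)^2$ instead of $(\upsilon g_1-g_n)^2=(\psi(\varphi e_1)-m_2)^2$. Hence, modulo $1$,
\begin{align*}
\fq(g)&\equiv\psi(\varphi e_1)\psi(\varphi e_2)-\psi(e_1)\psi(e_2)-2m_2\psi(\varphi e_1)\equiv\upsilon\bigl(m_1\psi(e_2)-m_2\psi(e_1)\bigr)\\
&=\upsilon\,\omega\wedge\varphi\omega=\frac{\upsilon\,x\wedge\varphi x}{\det(\varphi-\upsilon)}=q_\mp(2x).\qedhere
\end{align*}
\end{proof}

\part{The two frames}
\label{part:frames}

This part converts \eqref{eq:bethe} first into a recurrence in two variables and then into a fixed-point problem on a cubic surface. Throughout, $\epsilon$ is small, $\xi=\eta^{1/2}$ is near $1$, and $\delta=\xi+\xi^{-1}$. Note that $\delta^2=4+\epsilon^2/\eta$.

\section{The Bethe frame}

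An \emph{orbit} is a sequence $(u_t,v_t)_{t\in\Z}$ in $(\C^\times)^2$ whose step from $t$ to $t+1$ is, according to $\ell_t$,
\begin{equation}
L:(u,v)\mapsto\frac{(uv,\ v)}{1-u^2},\qquad R:(u,v)\mapsto\frac{(u,\ \xi uv)}{1-\eta v^2}.
\label{eq:orbit}
\end{equation}
Both steps are birational and carry sign changes of $(u,v)$ to sign changes. The orbit is \emph{closed} if $u_t^2$ and $v_t^2$ have period $r$. Its \emph{return map} is the composite of the first $r$ steps with the sign change that restores $(u_1,v_1)$.

\begin{lemma}
\label{lem:orbits}
Classes of solutions of \eqref{eq:bethe} correspond bijectively to closed orbits, up to the signs of $u_1$ and $v_1$. The solutions in the class are the $r$-periodic sequences $y_t=s_t/u_t$ with $s_t=\pm1$ and with $s_{t+1}=s_t$ at $R$-sites. The shapes are $x_t=u_t^2$ at $L$-sites and $x_t=1-\eta v_t^2$ at $R$-sites.
\end{lemma}

\begin{proof}
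The equations say that $\exp(\partial\mathcal W/\partial Z_t)=1$ for all $t$, where $\mathcal W=\sum_t\Li_2(x_t)+\frac12Z^{\mathsf T}KZ-\kappa\cdot Z\log\eta$. The same holds with $Y$ in place of $Z$. By \eqref{eq:K}, $\mathcal W=\sum_t\mathcal W_{\ell_t}(Y_t,Y_{t+1})$, where
\[
\mathcal W_L=\Li_2(e^{-2Y})+2Y^2-2YY',\qquad\mathcal W_R=\Li_2(e^{Y'-Y})+Y^2-Y\log\eta .
\]
A prime denotes the value at the next site. Put $p=\exp(\partial_Y\mathcal W_\ell)$ and $p'=\exp(-\partial_{Y'}\mathcal W_\ell)$, that is,
\begin{equation}
L:\ p=\frac{(y^2-1)^2}{y'^2},\ \ p'=y^2;\qquad R:\ p=\frac{y(y-y')}\eta,\ \ p'=1-\frac{y'}y .
\label{eq:mom}
\end{equation}
The equations say that $p'$ for each step equals $p$ for the next step. Put $u^2=y^{-2}$ and $v^2=py^{-2}$. The $L$-relations become the square of the $L$-step \eqref{eq:orbit}. The $R$-relations become $y'/y=1-\eta v^2$ and $v'^2=\eta v^2u'^2$. So square roots chosen at $t=1$ propagate to a closed orbit. Conversely a closed orbit gives a solution for each choice of the signs of $y_t$ at the $n$ $L$-sites.
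\end{proof}

\begin{lemma}[The handle-gluing operator]
\label{lem:hill}
Let $\mathsf M$ be the derivative at $(u_1,v_1)$ of the return map of a closed orbit. Then $\det\mathsf M=1$ and
\[
\cH=2^n\,\Pi\,(\tr\mathsf M-2),\qquad\Pi=\prod_L\frac{v_t}{v_{t+1}}\prod_R\frac1{u_tu_{t+1}} .
\]
\end{lemma}

\begin{proof}
The determinant in $\cH$ is the Hessian determinant of $\mathcal W$. In the variables $Y$ the Hessian is a periodic Jacobi matrix, with couplings $\omega_t=-2$ at $L$-sites and $\omega_t=-x_t/(1-x_t)$ at $R$-sites. By Hill's formula \cite{MM83}, \cite[\S10]{Ev}, its determinant is $\prod_t(-\omega_t)(\tr\mathsf M'-2)$. Here $\mathsf M'\in SL(2,\C)$ is the transfer matrix, over one period, of the associated three-term recurrence. That recurrence is the linearisation of \eqref{eq:mom}, so $\mathsf M'$ is conjugate to $\mathsf M$. This gives the formula with $\Pi=\prod_L(1-x_t)\prod_Rx_ty_t^2$, which is the stated product by \eqref{eq:orbit}.
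\end{proof}

Suppose that $u_t=f(\va_t)/f(\vm_t)$ and $v_t=f(\vb_t)/f(\vm_t)$ for some function $f$. Then the factor of $\Pi$ at $t$ is $I_{t+1}/I_t$, and so
\begin{equation}
\Pi=I_{r+1}/I_1,\qquad I_t=f(\va_t)f(\vm_t)/f(\vb_t).
\label{eq:Pi}
\end{equation}

\section{The trace frame}

For $\x=(\tA,\tB,\tC)\in\C^3$ put $\Delta(\x)=\tA^2+\tB^2+\tC^2-\tA\tB\tC$. The \emph{moves}
\[
L_*\x=(\tA,\tC,\tA\tC-\tB),\qquad R_*\x=(\tC,\tB,\tB\tC-\tA)
\]
preserve $\Delta$. They normalise the four-group $\Sigma$ of changes of an even number of signs. A \emph{trajectory} is a sequence with $\x_{t+1}=(\ell_t)_*\x_t$, and we write $\varphi_*\x_1=\x_{r+1}$. A \emph{twisted fixed point} is a fixed point of $\varsigma\varphi_*$ for some $\varsigma\in\Sigma$.

Define $\mathsf X(u,v)=(\tA,\tB,\tC)$ on $(\C^\times)^2$ by
\[
\tA=\frac{1-u^2+v^2}v,\qquad\tB=\frac{1+\eta u^2-\eta v^2}{\xi u},\qquad\tC=\frac{1-u^2-\eta v^2}{\xi uv}.
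\]
Equivalently,
\begin{equation}
\tA=\xi(u\tC+\delta v),\qquad\tB=v\tC+\delta u,\qquad u^2+\eta v^2+\xi uv\tC=1 .
\label{eq:chart}
\end{equation}
The sign changes of $(u,v)$ induce the group $\Sigma$.

\begin{lemma}[The change of frame]
\label{lem:chart}
Let $\epsilon\ne0$.
\begin{enumerate}
\item[\textup{(i)}] $\mathsf X$ is an injection into the surface $\Delta=\delta^2$, and it sends orbits to trajectories. Its image does not meet the coordinate axes.
\item[\textup{(ii)}] Suppose that a trajectory on this surface has $\tC^2\ne\delta^2$ at every site, and that
\begin{equation}
u=\frac{\delta\tB-\xi^{-1}\tA\tC}{\delta^2-\tC^2},\qquad v=\frac{\delta\tA-\xi\tB\tC}{\xi(\delta^2-\tC^2)}
\label{eq:inverse}
\end{equation}
are nonzero at every site. Then $(u_t,v_t)$ is an orbit with $\mathsf X(u_t,v_t)=\x_t$, and $\mathsf X$ is a local isomorphism at its points.
\end{enumerate}
\end{lemma}

\begin{proof}
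The first two relations of \eqref{eq:chart} imply
\begin{equation}
\tA^2+\tB^2-\tA\tB\tC=(\delta^2-\tC^2)(u^2+\eta v^2+\xi uv\tC).
\label{eq:key}
\end{equation}

(i) By \eqref{eq:key}, $\Delta\circ\mathsf X=\delta^2$. If $\tC^2\ne\delta^2$, the two linear relations have the unique solution \eqref{eq:inverse}. If $\tC=\pm\delta$, then $\tB=\delta(u\pm v)$ and $(u\pm v)(u\pm\eta v)=1$, and these determine $(u,v)$ because $\eta\ne1$. So $\mathsf X$ is injective.

Substitution gives $(\tA',\tB')=(\tA,\tC)$ after an $L$-step and $(\tA',\tB')=(\tC,\tB)$ after an $R$-step. Also
\begin{equation}
\tA\tC-\tB=\frac{(1-u^2)\tC}v-\delta u,\qquad\tB\tC-\tA=\frac{(1-\eta v^2)\tC}{\xi u}-\delta\xi v .
\label{eq:next}
\end{equation}
The right sides are the values of $\tC'$ obtained from $\tB'=v'\tC'+\delta u'$ at an $L$-step and from $\tA'=\xi(u'\tC'+\delta v')$ at an $R$-step. So orbits go to trajectories. Finally, $\tC=0$ forces $\tA\tB\ne0$ by \eqref{eq:chart}, and $\tA=\tB=0$ forces $\eta=-1$.

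(ii) The numbers \eqref{eq:inverse} satisfy the first two relations of \eqref{eq:chart}, and then the third by \eqref{eq:key}. So \eqref{eq:inverse} is a local inverse of $\mathsf X$. If the denominator of a step \eqref{eq:orbit} vanished, then \eqref{eq:next} would give $\tC'^2=\delta^2$. Hence every step is defined, and by (i) it leads to $(u_{t+1},v_{t+1})$.
\end{proof}

At $\epsilon=0$ the surface is the Cayley cubic $\Delta=4$. Its points are
\[
\x(\theta)=\bigl(2\cos\theta(e_1),\,2\cos\theta(e_2),\,2\cos\theta(e_1+e_2)\bigr),\qquad\theta\in\Hom(\Z^2,\C),
\]
with $\theta$ determined up to sign and modulo $2\pi$. We have $\varphi_*\x(\theta)=\x(\theta\circ\varphi)$, and $\Sigma$ acts by adding $\Hom(\Z^2,\pi\Z)$. So the $\Sigma$-orbits of twisted fixed points on this surface correspond to $(\hat A_-\cup\hat A_+)/\pm$.

\begin{lemma}[Continuation]
\label{lem:cont}
Let $\varsigma\varphi_*$ fix $\x(\theta)$, where $\theta\not\equiv0\pmod\pi$. For $\delta^2$ near $4$, the map $\varsigma\varphi_*$ has exactly one fixed point near $\x(\theta)$ on $\Delta=\delta^2$. This point is holomorphic in $\delta^2$ and real for real $\delta^2$. The trace of the derivative along the surface tends to $\upsilon k$, for a sign $\upsilon$ with $\theta\circ\varphi\equiv\upsilon\theta\pmod\pi$.
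\end{lemma}

\begin{proof}
At most one of the sines of $\theta(e_1)$, $\theta(e_2)$, $\theta(e_1+e_2)$ vanishes. The partial derivatives of $\Delta$ are $\pm4$ times their pairwise products. So $\Delta$ is a submersion at $\x(\theta)$, and $\tau\mapsto\x(\theta+\tau)$ is a chart on $\Delta=4$. In this chart $\varsigma\varphi_*$ is $\tau\mapsto\upsilon\,\tau\circ\varphi$, which has no eigenvalue $1$. Apply the implicit function theorem.
\end{proof}

\part{Results for every word}
\label{part:results}

This part constructs the vacua, shows that there are no others, and computes their spins. The trace may be odd or even. We write $a\approx b$ for $a/b=1+O(\epsilon)$.

\section{The Bethe classes and the handle-gluing spectrum}
\label{sec:classes}

\subsection{The identity classes}

These are known \cite[Theorems~6.4 and~10.1]{Ev}, and the Bethe frame gives them quickly. Let $h_\pm$ be nonzero real linear functionals with $h_\pm\circ\varphi=\lambda^{\pm1}h_\pm$. They vanish at no nonzero integer vector.

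\begin{proposition}
\label{prop:identity}
For $j\in P$, the sequence $y_t=\e(j_i)\,h_\pm(\vm_t)/h_\pm(\va_t)$, with $t$ in block $i$, solves \eqref{eq:bethe} at $\epsilon=0$. It has $\cH=2^n\lambda^{\pm1}N_-N_+$ and continues holomorphically in $\epsilon$.
\end{proposition}

\begin{proof}
At $\epsilon=0$, any linear functional $h$ not vanishing on the slopes gives an orbit $(u_t,v_t)=(h(\va_t),h(\vb_t))/h(\vm_t)$ on the line $u+v=1$. The orbit is closed for $h=h_\pm$. The return map acts on the line projectively by $h\mapsto h\circ\varphi$. So $\mathsf M$ has the eigenvalue $\lambda^{\mp2}$, and $\tr\mathsf M-2=k^2-4$. By \eqref{eq:Pi}, $\Pi=\lambda^{\pm1}$. Since $\cH\ne0$, the Jacobian of \eqref{eq:bethe} is invertible, and the solution continues.
\end{proof}

We call these vacua $b_j$ for $h_+$ and $o_j$ for $h_-$. In the notation of \cite{Ev}, $b_0$ is the positive vacuum $V^*$. Every rotation of $\varphi$ is a positive matrix, so $h_-(\va_t)$ and $h_-(\vb_t)$ have opposite signs for all $t$. Hence $o_{j_0}$ has $z_t>0$ at every $L$-site. It is the vacuum called $\sigma V^*$ in \cite{Ev}.

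\subsection{The other classes}

Take an element of $\hat A_\mp$ of order greater than $2$, and lift it to an additive map $\theta:\Z^2\to\R$. For a primitive vector $e$, choose $e'$ with $e\wedge e'=1$ and put
\begin{equation}
f(e)=\begin{cases}\sin\theta(e),&\theta(e)\notin\pi\Z,\\[2pt]
\dfrac\epsilon2\cos\theta(e)\cot\theta(e'),&\theta(e)\in\pi\Z.\end{cases}
\label{eq:f}
\end{equation}
In the second case $2\theta(e')\notin\pi\Z$, so the cotangent is finite and nonzero. It does not depend on $e'$. The degenerate classes of \cite{Ev} are those for which the second case occurs at some $\vm_t$. Write $\theta\circ\varphi=\upsilon\theta+\pi m$ with $m\in\Hom(\Z^2,\Z)$. In both cases
\begin{equation}
f(\varphi e)=\upsilon(-1)^{m(e)}f(e).
\label{eq:fper}
\end{equation}

\begin{theorem}[The classes, degenerate or not]
\label{thm:classes}
For small $\epsilon\ne0$ there is a closed orbit with $\mathsf X(u_1,v_1)\to\x(\theta)$. It is meromorphic in $\epsilon$ and real for real $\epsilon$, and
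\[
u_t\approx\frac{f(\va_t)}{f(\vm_t)},\qquad v_t\approx\frac{f(\vb_t)}{f(\vm_t)} .
\]
The vacua of its class have $\cH_\alpha=2^nN_\mp$.
\end{theorem}

\begin{proof}
Take the trajectory of the fixed point of Lemma~\ref{lem:cont}. Fix a site, and let $\alpha,\beta,\gamma$ be the values of $\theta$ at $\va,\vb,\vm$. The trajectory is holomorphic in $\delta^2$, so
\[
(\tA,\tB,\tC)=(2\cos\alpha,2\cos\beta,2\cos\gamma)+O(\epsilon^2).
\]
Since $\delta=2+O(\epsilon^2)$ and $\xi^{\pm1}=1\pm\epsilon/2+O(\epsilon^2)$, the numerators in \eqref{eq:inverse} are
\[
4\sin\alpha\sin\gamma+2\epsilon\cos\alpha\cos\gamma+O(\epsilon^2),\qquad4\sin\beta\sin\gamma-2\epsilon\cos\beta\cos\gamma+O(\epsilon^2).
\]

Suppose that $\sin\gamma\ne0$. In \eqref{eq:f} take $e'=\vm$ for $e=\va$, and $e'=-\vm$ for $e=\vb$. The numerators are then $\approx4f(\va)f(\vm)$ and $\approx4f(\vb)f(\vm)$, and $\delta^2-\tC^2\approx4f(\vm)^2$.

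Suppose that $\sin\gamma=0$. Then $f(\vm)=\frac\epsilon2\cos\gamma\cot\beta=-\frac\epsilon2\cos\gamma\cot\alpha$. So the numerators are $\approx-4f(\va)f(\vm)$ and $\approx-4f(\vb)f(\vm)$. On the surface,
\[
(2\tB-\tA\tC)^2=(4-\tA^2)(4-\tC^2)+4(\delta^2-4),
\]
and the left side is $O(\epsilon^4)$. Hence $4-\tC^2\approx-\epsilon^2/\sin^2\alpha$, and $\delta^2-\tC^2\approx-\epsilon^2\cot^2\alpha=-4f(\vm)^2$.

So Lemma~\ref{lem:chart}(ii) applies for small $\epsilon\ne0$, and gives an orbit with the stated leading terms. It is closed because $\x_{t+r}\in\Sigma\x_t$ and $\mathsf X$ is injective. By Lemmas~\ref{lem:chart}(ii) and~\ref{lem:cont}, $\tr\mathsf M\to\upsilon k$. By \eqref{eq:Pi} and \eqref{eq:fper}, $\Pi\to\upsilon$. Lemma~\ref{lem:hill} gives $\cH\to2^n\upsilon(\upsilon k-2)=2^nN_\mp$.
\end{proof}

We now label the vacua of these classes. Let $g\in G_\mp$ with $4g\ne0$. Choose a representative in $\Q^n$ and a real lift $\theta$ of $\theta_g$. For $t$ in block $i$ put
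\begin{equation}
\beta_t=2\pi g_i,\qquad s_t=\exp\bigl(\sqrt{-1}\,(\beta_t-\theta(\vb_t))\bigr)=\pm1,\qquad y_t=\frac{s_t}{u_t}\approx s_t\frac{f(\vm_t)}{f(\va_t)} .
\label{eq:label}
\end{equation}
The signs $s_t$ are constant on blocks. Under $t\mapsto t+r$ both $s_t$ and $u_t$ are multiplied by $(-1)^{m(\vb_t)}$, so $y$ is periodic. By Lemma~\ref{lem:orbits} it is a vacuum. We call it $a_g$ for $g\in G_-$ and $c_g$ for $g\in G_+$.

A change of the lift $\theta$, or the change $g\mapsto-g$, preserves the $\Sigma$-orbit of $\x(\theta)$ and the leading term of $y$. So it preserves the vacuum. Adding $j\in P$ to $g$ multiplies $y_t$ by $\e(j_i)$, which runs through the $2^n$ vacua of the class.

\section{Counting and completeness of the classes}

This section shows that the list is complete. The first step, a compactness statement of the kind found in \cite{CL09,IU09}, has a short direct proof.

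\begin{lemma}
\label{lem:bounded}
The twisted fixed points with $|\Delta|\le5$ form a bounded set.
\end{lemma}

\begin{proof}
On the trajectory of such a point the absolute values of the coordinates have period $r$. Since both letters occur, each $\tA_t$ and each $\tB_t$ equals some $\tC_s$. Suppose that $M=\max_t|\tC_t|\to\infty$ along a sequence of such points. We may assume that the maximum is attained at a fixed site. At an $L$-site,
\[
\tA_t\tC_t=\tB_t+\tC_{t+1},\qquad\tB_t\tC_{t+1}=\tA_t^2+\tC_t^2-\Delta .
\]
Suppose that $|\tC_t|/M$ is bounded below. Then the first identity bounds $\tA_t$, and the second shows that $|\tC_{t+1}|/M$ is bounded below. At an $R$-site the same holds with $\tA$ and $\tB$ exchanged. By induction every $\tC_t$ tends to infinity, while $\tA_t$ is bounded at each $L$-site. This is a contradiction, because $\tA_t$ is some $\tC_s$.
\end{proof}

\begin{theorem}[Completeness]
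\label{thm:complete}
For small $\epsilon\ne0$ the solutions of \eqref{eq:bethe} in $(\C^\times)^r$ are exactly
\[
o_j,\ b_j\ \ (j\in P),\qquad a_g\ \ (g\in G_-/\pm,\ 4g\ne0),\qquad c_g\ \ (g\in G_+/\pm,\ 4g\ne0).
\]
They are distinct and simple, and there are $2^n(k+2-\nu)$ of them. Moreover
\begin{equation}
\sum_\alpha\cH_\alpha^{-1}=1-\frac{(\nu-1)k}{k^2-4}.
\label{eq:sumrule}
\end{equation}
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:orbits} and~\ref{lem:chart}, a class determines a $\Sigma$-orbit of twisted fixed points on $\Delta=\delta^2$, and is determined by it. The two identity classes tend to $\x(0)=(2,2,2)$ and have different values of $\cH$. The other listed classes tend to distinct orbits $\Sigma\x(\theta)$ with $\theta\not\equiv0\pmod\pi$. So the listed vacua are distinct. They are simple because $\cH\ne0$.

Suppose that there are unlisted classes for a sequence $\epsilon\to0$. By Lemma~\ref{lem:bounded} we may assume that their twisted fixed points have the same $\varsigma$ and converge. The limit is a point $\x(\theta)$ fixed by $\varsigma\varphi_*$. There are three cases, according to the order of $\theta$ modulo $\pi$.

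\emph{Order greater than $2$.} By the uniqueness in Lemma~\ref{lem:cont}, the classes are eventually those of Theorem~\ref{thm:classes}.

\emph{Order $2$.} Then $\x(\theta)$ lies on a coordinate axis. The moves send coordinate axes linearly to coordinate axes. So $\frac\delta2\x(\theta)$ is fixed by $\varsigma\varphi_*$, and it is the unique fixed point of Lemma~\ref{lem:cont}. It is not in the image of $\mathsf X$, so this case does not occur.

\emph{Order $1$.} After applying an element of $\Sigma$, the limit is $(2,2,2)$ and $\varsigma=1$. Identify the tangent space $\C^3$ there with the binary quadratic forms, by evaluating a form at $e_1$, $e_2$, $e_1+e_2$. Then $\x(s\tau)=\x(0)-s^2\tau^2+O(s^4)$. So the derivative of $\varphi_*$ is composition with $\varphi$. Its eigenvectors are $h_+^2$, $h_+h_-$, $h_-^2$, with eigenvalues $\lambda^2$, $1$, $\lambda^{-2}$. The components of the equation $\varphi_*\x=\x$ along $h_\pm^2$ therefore define a smooth curve tangent to $h_+h_-$, and this curve contains all nearby fixed points.

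The expansion of $\Delta-4$ at $(2,2,2)$ begins in degree $2$, with the discriminant of the binary form. The discriminant of $h_+h_-$ is nonzero, so $\Delta-4$ has a zero of order exactly $2$ on the curve. Hence the surface $\Delta=\delta^2$ has at most two fixed points near $(2,2,2)$. The identity classes already supply two.

So no class is unlisted. The sector $A_\mp$ has $(N_\mp-\nu)/2$ classes, which gives the count. It also gives
\[
\sum_\alpha\cH_\alpha^{-1}=\frac k{N_-N_+}+\frac{N_--\nu}{2N_-}+\frac{N_+-\nu}{2N_+},
\]
which is \eqref{eq:sumrule}.
\end{proof}

For even trace the fixed points of order $2$, which are dihedral characters, give no solution of \eqref{eq:bethe}. So \eqref{eq:sumrule} corrects the numerical value reported for $L^2RLR$ in \cite[Observation~11.3]{Ev}. Section~\ref{sec:example} confirms the count by hand for $LR^2$.

\section{Spins}

This section evaluates $\cF$ exactly. By \eqref{eq:K}, $\Psi=\sum_t\Psi_{\ell_t}(Y_t,Y_{t+1})$, where
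\[
\Psi_L(Y,Y')=\Lambda(-2Y)-2Y^2+2YY',\qquad\Psi_R(Y,Y')=\Lambda(Y'-Y)-Y^2 .
\]
The sum telescopes against
\[
\Gamma(Y,\beta)=\Lambda(i\beta-Y)+\Lambda(-i\beta-Y)-Y^2 .
\]
The next lemma refines the step identities used for \cite[Theorem~13.7]{Ev}, which hold for real parts modulo $\pi^2$. It is proved in Appendix~\ref{app:steps}.

\begin{lemma}[The step identities]
\label{lem:steps}
Let $\alpha,\beta\in\C$. Put $(\alpha',\beta')=(\alpha,\alpha+\beta)$ for $L$, and $(\alpha',\beta')=(\alpha+\beta,\beta)$ for $R$. Assume that none of $\alpha$, $\beta$, $\alpha+\beta$, $\alpha'+\beta'$ lies in $\pi\Z$. Let $Y$ and $Y'$ be any logarithms of $y=\sin(\alpha+\beta)/\sin\alpha$ and $y'=\sin(\alpha'+\beta')/\sin\alpha'$. Then, modulo $4\pi^2$,
\[
\Psi_\ell(Y,Y')=\Gamma(Y,\beta)-\Gamma(Y',\beta')+\begin{cases}(\beta'-\beta)^2,&\ell=L,\\ \beta^2+\pi^2/6,&\ell=R.\end{cases}
\]
\end{lemma}

\begin{theorem}[The fibering operator]
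\label{thm:spins}
Let $\alpha$ be a Bethe vacuum $o_g$, $b_g$, $a_g$ or $c_g$. Then
\[
\cF_\alpha=\e\Bigl(\frac{\#R}{24}+\fq(g)\Bigr).
\]
\end{theorem}

\begin{proof}
Put $\beta_t=2\pi g_i$ on block $i$. It suffices to show that
\begin{equation}
\Psi\longrightarrow\#R\,\frac{\pi^2}6+\sum_R\beta_t^2+\sum_L(\beta_{t+1}-\beta_t)^2\pmod{4\pi^2},
\label{eq:Psilimit}
\end{equation}
since the two sums add up to $4\pi^2\fq(g)$. Take $\theta$ as in \eqref{eq:label}; at an identity class take $\theta=0$ and $\upsilon=1$. Choose real numbers $\alpha_t\equiv\theta(\va_t)\pmod\pi$ with $\alpha_{t+r}=\upsilon\alpha_t$, and with $\alpha_t=\beta_{t+1}-\beta_t$ at $L$-sites.

\emph{Step 1: the identity classes.} Here $\Psi$ is continuous at $\epsilon=0$. Apply Lemma~\ref{lem:steps} at $(\alpha_t+sh_\pm(\va_t),\,\beta_t+sh_\pm(\vb_t))$ and let $s\to0$. Then $(y,y',\beta')\to(y_t,y_{t+1},\beta_{t+1})$. No argument of $\Lambda$ tends to $2\pi i\Z$, because $x_t\ne1$ and $y_t^2\ne1$ at all sites. So the identity holds at $(Y_t,\beta_t)$ and $(Y_{t+1},\beta_{t+1})$. Its sum over $t$ is \eqref{eq:Psilimit}.

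\emph{Step 2: a continuity property.} Let $U_1$, $U_2$ have bounded imaginary parts and size $O(|\log|\epsilon||)$. We claim that
\begin{equation}
U_1-U_2=O(\epsilon)\ \text{ and }\ 1-e^{U_1}\approx1-e^{U_2}\quad\Longrightarrow\quad\Lambda(U_1)-\Lambda(U_2)\to0 .
\label{eq:cont}
\end{equation}
Near a point $2\pi il$ with $l\in\Z$, the function $\Lambda(U)-2\pi il\log(1-e^U)$ is holomorphic by \eqref{eq:Lambda}. Outside fixed discs about these points, $\Lambda'(U)=O(|U|)$. This proves the claim.

\emph{Step 3: the other classes.} Any two of the four slopes $\va_t,\vb_t,\vm_t,\vm_{t+1}$ span a sublattice of index at most $2$. So at most one of them, say $e$, has $\theta(e)\in\pi\Z$. Choose a real linear functional $\tau_t$ with $\tau_t(e)=\frac12\cot\theta(e')$, and put $\tau_t=0$ if there is no such $e$. We may arrange that $\tau_{t+r}\circ\varphi=\upsilon\tau_t$. By \eqref{eq:f}, $\sin(\theta+\epsilon\tau_t)\approx f$ on all four slopes.

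Apply Lemma~\ref{lem:steps} at $(\alpha_t+\epsilon\tau_t(\va_t),\,\beta_t+\epsilon\tau_t(\vb_t))$. Then $\beta'=\beta_{t+1}+O(\epsilon)$. By \eqref{eq:label}, $y\approx y_t$ and $y'\approx y_{t+1}$, so we may take $Y=Y_t+O(\epsilon)$ and $Y'=Y_{t+1}+O(\epsilon)$. By Theorem~\ref{thm:classes}, at an $L$-site and at an $R$-site respectively,
\[
1-y^{-2}\approx\frac{f(\vb_t)f(\vm_{t+1})}{f(\vm_t)^2}\approx\frac{v_t}{v_{t+1}}=1-x_t,\qquad1-\frac{y'}y\approx\frac{f(\vb_t)^2}{f(\vm_t)^2}\approx1-x_t .
\]
So \eqref{eq:cont} gives $\Psi_{\ell_t}(Y,Y')-\Psi_{\ell_t}(Y_t,Y_{t+1})\to0$. The quadratic terms contribute only $O(\epsilon\log|\epsilon|)$.

The terms $\Gamma$ at site $t$ come from steps $t-1$ and $t$, with opposite signs. Both have arguments within $O(\epsilon)$ of $(Y_t,\beta_t)$. By \eqref{eq:factor} in Appendix~\ref{app:steps}, in both of them the factors $1-e^U$ are $\approx e^{\mp i\theta(\va_t)}f(\vb_t)/f(\vm_t)$. So they cancel in the limit, by \eqref{eq:cont}. This includes the wrap-around, because $\Gamma$ is even in $\beta$. The sum over $t$ is again \eqref{eq:Psilimit}.
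\end{proof}

\part{The modular data and an example}
\label{part:modular}

Section~\ref{sec:datum} builds a modular datum from the labels of Part~\ref{part:results}. Section~\ref{sec:main} shows that the dictionary allows no other $\TFT_0$.

\section{A modular datum for every word}
\label{sec:datum}

Let $\mathfrak b$ be the bilinear form of $\fq$. On $\C[G_-]\oplus\C[G_+]$, with basis $[g]_\mp$, take the sum of the two Weil representations:
\[
S[g]_\mp=|G_\mp|^{-1/2}\sum_{g'}\e(-\mathfrak b(g,g'))[g']_\mp,\qquad T[g]_\mp=\e\bigl(\fq(g)-\tfrac n{24}\bigr)[g]_\mp .
\]
By \eqref{eq:milgram}, $(ST)^3=S^2$. On the even vectors $S^2=1$, and they have the orthonormal basis
\[
o_j=\frac{[j]_-+[j]_+}{\sqrt2},\quad b_j=\frac{[j]_--[j]_+}{\sqrt2},\quad a_g=\frac{[g]_-+[-g]_-}{\sqrt2},\quad c_g=-\frac{[g]_++[-g]_+}{\sqrt2},
\]
where $j\in P$ and $g\in(G_\mp\smallsetminus P)/\pm$. For $j\in P$ the last two formulae give $a_j=b_j+o_j$ and $c_j=b_j-o_j$. Let $\mathcal D_\varphi$ be the pair $(S,T)$ in this basis.

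\begin{proposition}
\label{prop:datum}
$\mathcal D_\varphi$ is a modular datum, with any $o_j$ as unit, and \eqref{eq:dict} holds at every Bethe vacuum. The labels that are not Bethe vacua are the $2^n(\nu-1)$ labels $a_g$, $c_g$ with $g$ of order $4$.
\end{proposition}

\begin{proof}
The matrix $S$ is real, symmetric and orthogonal. Its row $o_0$ is $2^{-n/2}(s_o,s_b,N_-^{-1/2},-N_+^{-1/2})$ on the four kinds of label. So \eqref{eq:dict} and the last assertion follow from Part~\ref{part:results}. It remains to check the Verlinde numbers.

Take $o_0$ as unit. A label with index $g$ has the \emph{charge} $j\mapsto\e(\mathfrak b(g,j))$, a character of $P$. Let $X_\zeta$ be the sum of all labels of kinds $b$, $a$, $c$ with charge $\zeta$. If $\beta$ and $\mu$ have indices $g$ and $g'$, then $\chi_\beta(\mu)$ is $\cos2\pi\mathfrak b(g,g')$ times the entry in the following table:
\begin{equation}
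\begin{array}{c|cccc}
\beta\backslash\mu&o&b&a&c\\\hline
o&1&1&1&1\\
b&\lambda^{-1}&\lambda&1&-1\\
a&\lambda^{-1}+1&\lambda+1&2&0\\
c&\lambda^{-1}-1&\lambda-1&0&-2
\end{array}
\label{eq:table}
\end{equation}
Let $\phi$ be the function with values $\zeta(j)(\lambda^{-2}-1)$ at $o_j$, $\zeta(j)(\lambda^2-1)$ at $b_j$, and $0$ elsewhere. The coefficient of $\chi_\beta$ in $\phi$ is $\sum_\mu S_{0\mu}^2\chi_\beta(\mu)\phi(\mu)$. It vanishes unless $\beta$ has charge $\zeta$. In that case it is the difference of the entries of row $\beta$ in columns $b$ and $o$, divided by $\lambda-\lambda^{-1}$. So $\phi$ represents $X_\zeta$.

Now multiply the rows of \eqref{eq:table}. The label $o_j$ translates indices by $j$, and
\begin{gather*}
b_0b_0=X+o_0,\qquad b_0a_g=X+a_g,\qquad b_0c_g=X-c_g,\qquad a_gc_{g'}=X,\\
a_ga_{g'}=X+a_{g+g'}+a_{g-g'},\qquad c_gc_{g'}=X-c_{g+g'}-c_{g-g'},
\end{gather*}
where $X=X_\zeta$ for the product $\zeta$ of the two charges. In the last rule $g+g'\ne\pm(g-g')$, because $g,g'\notin P$. So the labels subtracted are distinct and occur in $X$, and all coefficients are non-negative integers. Moving the unit to $o_j$ translates one index of the Verlinde numbers by $j$.
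\end{proof}

For odd $k$, Lemma~\ref{lem:groups}(ii) gives each class one vacuum whose index has odd order, its \emph{base vacuum}. On the base vacua $2^{n/2}S$ is the grafting \eqref{eq:graft} of $(A_\mp,q_\mp)$. All its rows can be read from the Bethe coordinates. This was observed numerically for the row of $b$ in \cite[Observation~19.8]{Ev}; for two families of words, line operators for all rows are proposed in \cite{JS26}.

\begin{proposition}[Wilson lines]
Let $k$ be odd. For each base vacuum $\beta$ there is a Laurent polynomial in $z$ and $\xi$, with integer coefficients, whose limit at every base vacuum $\mu$ is $S_{\beta\mu}/S_{o_0\mu}$.
\end{proposition}

\begin{proof}
At a base vacuum $a_g$ or $c_g$ take $\theta=2\pi\psi$, with $\psi$ as in the proof of Lemma~\ref{lem:groups}(ii). Then $s_t=1$ and $m$ is even. So $W=\prod_Ry_t\approx f(\varphi e_1)/f(e_1)=\upsilon$. In the same way $W\to\lambda^{-1}$ at $o_0$ and $W\to\lambda$ at $b_0$. Thus $W$ gives the row of $b_0$.

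For $e\in\Z^2$ there is an integer trace polynomial whose value at $\x(\theta)$ is $2\cos2\theta(e)$ \cite{Go09}. Let $\mathsf T_e$ be its value at $\mathsf X(1/y_1,y_r/y_1)$. Since $\ell_r=L$, this point lies in $\Sigma\x_1$ by \eqref{eq:mom}. So $\mathsf T_e\to2\cos2\theta(e)$, with $\theta=0$ at the identity classes.

Let $g\in G_\mp$ have odd order. Since $N_-$ and $N_+$ are coprime, we can choose $e$ to be zero in $A_\pm$ and to satisfy $e^{2i\theta_{g'}(e)}=\e(\mathfrak b(g,g'))$ for all $g'\in G_\mp$. By \eqref{eq:table}, the row of $a_g$ is then $W-1+\mathsf T_e$, and the row of $c_g$ is $W+1-\mathsf T_e$.
\end{proof}

\section{The modular data from the Bethe data alone}
\label{sec:main}

This section proves the main theorem. We first show that the dimensions of a grafting force its fusion rules, and that its twists determine the two groups.

\subsection{Rigidity of the grafting}

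A commutative \emph{two-valued group} is a set with a commutative product $x\star x'$ whose values are unordered pairs. The product is associative as an identity of multisets, and there is an element $*$ with $*\star x=\{x,x\}$. The group is \emph{involutive} if $*\in x\star x'$ exactly when $x=x'$. An element $x\ne*$ has \emph{order two} if $x\star x=\{*,*\}$. For an abelian group $A'$, the set $A'/\pm$ with $x\star x'=\{x+x',x-x'\}$ is an example.

Buchstaber, Gaifullin and Veselov \cite{BGV22} prove that every finitely generated involutive commutative two-valued group is either of this form or belongs to one of two further series, called unipotent and special. The members of those series contain elements of order two. We use the following consequence.
\begin{enumerate}
\item[(BGV)] A finite involutive commutative two-valued group with no element of order two is $A'/\pm$ for an abelian group $A'$ of odd order.
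\end{enumerate}

\begin{proposition}[Rigidity]
\label{prop:rigid}
Let $k\ge3$ be odd. Suppose that a modular datum has labels $\{o,b\}\sqcup E_-\sqcup E_+$, with unit $o$ and $|E_\mp|=(N_\mp-1)/2$. Suppose that
\[
S_{oo}=s_o,\qquad S_{ob}^2=s_b^2,\qquad S_{ox}^2=1/N_\mp\ \ (x\in E_\mp),\qquad t_b=1 .
\]
Then it is the grafting of two metric groups of orders $N_-$ and $N_+$.
\end{proposition}

\begin{proof}
\emph{Step 1: the rows $o$ and $b$.} By (M1) the Perron--Frobenius column maximises $S_{o\mu}^{-2}$, so it is $b$. Choose $\sigma$ with $\sigma\lambda=\lambda^{-1}$. Then $\sigma(s_o^2)=s_b^2$, so $\hat\sigma o=b$ and $\sigma(d_\alpha)=D_\alpha>0$. Since $\lambda N_\pm=(\lambda\pm1)^2$, we obtain $D_b=\lambda$, and $D_x=\lambda+\upsilon$ for $x\in E_\mp$. Therefore
\[
S_{ob}=s_b,\qquad S_{bb}=s_o,\qquad S_{ox}=\upsilon N_\mp^{-1/2},\qquad S_{bx}=N_\mp^{-1/2}.
\]

\emph{Step 2: the sectors decouple.} Let $x\in E_-$ and $w\in E_+$. By (M1), $N_-S_{xw}^2$ and $N_+S_{xw}^2$ are algebraic integers. Hence so is $S_{xw}^2$, because $N_-$ and $N_+$ are coprime. By (M2) its conjugates are squares of entries of row $x$. These have modulus less than $1$, since the row is a unit vector with two nonzero entries. So $S_{xw}=0$.

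\emph{Step 3: integer structure constants.} Fix a sector and drop its subscript. Put $*=(\upsilon o+b)/\sqrt2$ and $\hat E=E\sqcup\{*\}$. By Steps~1 and~2 and the hypothesis $t_b=1$, the span of $\hat E$ is invariant under $S$ and $T$. The restriction $\tilde S$ has $\tilde S_{**}=\sqrt{1/N}$ and $\tilde S_{*x}=\sqrt{2/N}$. For $x\in E$ define a function on $\hat E$ by $\phi_x(w)=\sqrt2\,\tilde S_{xw}/\tilde S_{*w}$. Thus
\[
\phi_x(*)=2,\qquad\phi_x(w)=\sqrt N\,S_{xw}\ \ (w\in E),\qquad\bar\phi_x=\phi_{\bar x}.
\]
The functions $1$ and $\phi_x/\sqrt2$ form an orthonormal basis for the weights $\tilde S_{*w}^2$. Hence
\begin{equation}
\phi_x\phi_{x'}=2\delta_{\bar x,x'}+\sum_{x''\in E}M_{xx'}^{x''}\phi_{x''},\qquad M_{xx'}^{x''}=\frac1N\Bigl(4+\sum_{w\in E}(\phi_x\phi_{x'}\bar\phi_{x''})(w)\Bigr).
\label{eq:M}
\end{equation}
In the Verlinde sum for $N_{xx'}^{x''}$, the labels $o$ and $b$ contribute
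\[
N^{-3/2}\Bigl(\frac\upsilon{s_o}+\frac1{s_b}\Bigr)=\frac{N_-N_+}{N^2}=1+\frac{4\upsilon}N .
\]
The labels in $E$ contribute $\upsilon(M_{xx'}^{x''}-4/N)$, and the other sector contributes nothing. So $N_{xx'}^{x''}=1+\upsilon M_{xx'}^{x''}$, and the $M_{xx'}^{x''}$ are integers.

\emph{Step 4: the second moment.} Evaluating \eqref{eq:M} at $*$ gives $\sum_{x''}M_{xx'}^{x''}=2-\delta_{\bar x,x'}$. So for fixed $x$,
\[
\sum_{x',x''}M_{xx'}^{x''}=N-2 .
\]
Unitarity gives $\sum_{x'\in E}|\phi_{x'}(w)|^2=2\tilde S_{*w}^{-2}-2$ and $\sum_{w\in E}|\phi_x(w)|^2=N-2$. Therefore
\[
\sum_{x'\in E}\|\phi_x\phi_{x'}\|^2=2\sum_{w\in\hat E}|\phi_x(w)|^2-2\|\phi_x\|^2=2(N+2)-4=2N .
\]
By \eqref{eq:M} the left side is $4+2\sum_{x',x''}(M_{xx'}^{x''})^2$. Hence $\sum M^2=N-2=\sum M$. Since $M(M-1)\ge0$ for an integer $M$, every $M_{xx'}^{x''}$ is $0$ or $1$.

\emph{Step 5: the group.} If $\bar x\ne x$, then \eqref{eq:M} gives $\|\phi_x^2\|^2=4$ and $\|\phi_x\bar\phi_x\|^2=6$. These norms are equal, so $\bar x=x$ and $\phi_x$ is real. Put $\phi_*=2$. For $x,x'\in\hat E$ the product $\phi_x\phi_{x'}$ is now a sum of exactly two of the linearly independent functions $\phi_w$. This makes $\hat E$ an involutive commutative two-valued group. For $x\in E$ the square $\phi_x^2$ contains $\phi_*$ only once, so no element has order two. By (BGV), $\hat E=A'/\pm$ with $|A'|=N$, and
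\[
\phi_x\phi_{x'}=\phi_{x+x'}+\phi_{x-x'}\qquad(x,x'\in A').
\]
No value $\phi_x(w)$ is zero. Otherwise this recurrence would give $\phi_{lx}(w)=0$ for all odd $l$, whereas $\phi_{Nx}=2$.

\emph{Step 6: the form.} Apply (M3) to the restriction of $(S,T)$ to $\hat E$, with unit $*$. It reads
\[
t_xt_{x'}\phi_x(x')=t_{x+x'}+t_{x-x'} .
\]
The two numbers $t_{x\pm x'}/(t_xt_{x'})$ have modulus $1$ and a nonzero real sum, so they are complex conjugates. Thus $t_{x+x'}t_{x-x'}=t_x^2t_{x'}^2$. By induction $t_{lx}=t_x^{l^2}$, so $t_x$ has odd order. Write $t_x=\e(q'(x))$. Then $q'$ satisfies the parallelogram law and has values of odd order, so it is a quadratic form. Its bilinear form satisfies $\phi_x(x')=2\cos2\pi B'(x,x')$. It is non-degenerate, because $\phi_x\ne\phi_*$ for $x\ne0$. This is \eqref{eq:graft}.
\end{proof}

The next fact is standard, and we include the short proof.

\begin{lemma}
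\label{lem:gauss}
A metric group $(A,q)$ of odd order is determined up to isometry by the sums $\sum_x\e(lq(x))$ for $l\in4\Z$.
\end{lemma}

\begin{proof}
The sum at $l=0$ is $|A|$. The sums depend only on $l$ modulo $|A|$, so they are known for all $l$. By the Chinese remainder theorem we may assume that $A$ is a $p$-group. Then $A$ is an orthogonal sum of groups $(\Z_{p^j},ax^2/p^j)$. It is classified by the number $n_j$ of summands of each order $p^j$ and the Legendre symbol $\varepsilon_j$ of the product of their coefficients \cite{Wa63}. Divide the sum at $l=p^{j-1}$ by $|A|$. The summands of smaller order contribute the factor $1$. Those of order $p^j$ contribute $\varepsilon_j(\gamma_p/p)^{n_j}$, where $\gamma_p=\sum_{x\bmod p}\e(x^2/p)$ has modulus $\sqrt p$. Those of larger order contribute a nonzero factor. So $n_j$ and $\varepsilon_j$ are determined by descending induction on $j$.
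\end{proof}

\subsection{The main theorem}

\begin{theorem}[The modular data of $\TFT_0$]
\label{thm:main}
Let $\varphi$ be a hyperbolic word. Some modular datum satisfies the dictionary if and only if $k$ is odd. For every such datum the following hold.
\begin{enumerate}
\item[\textup{(i)}] The unit lies in the class of $\sigma V^*$.
\item[\textup{(ii)}] The datum is the tensor product of a pointed datum of rank $2^n$ and a datum $\TFT_0$ of rank $k+1$.
\item[\textup{(iii)}] Normalise $\TFT_0$ so that $S_{oo}>0$. Then, up to relabelling, it is the grafting \eqref{eq:graft} of $(A_-,q_-)$ and $(A_+,q_+)$. In particular it has the grafting fusion rules.
\item[\textup{(iv)}] Suppose, as in \textup{\cite[Theorem~9.5]{Ev}}, that the unit is $\sigma V^*$ and that $T_{00}=\e(-c/24)$ with $c=\#L-6\#R$. Then $S_{00}$ has sign $(-1)^{\#R}$.
\end{enumerate}
\end{theorem}

\begin{proof}
For odd $k$, Proposition~\ref{prop:datum} gives a datum. For even $k$, \eqref{eq:sumrule} contradicts $\sum_\alpha S_{0\alpha}^2=1$. Now let $k$ be odd, and let $(S,T)$ be any datum satisfying the dictionary.

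\emph{Proof of \textup{(i)} and \textup{(iv)}.} For $j\in P$ we have $\cH_{o_j}^{-1}+\cH_{b_j}^{-1}=\frac12(|G_-|^{-1}+|G_+|^{-1})$. So Theorems~\ref{thm:complete} and~\ref{thm:spins}, with \eqref{eq:milgram}, give
\[
\e\Bigl(-\frac{\#R}{24}\Bigr)\sum_\alpha\frac{\cF_\alpha}{\cH_\alpha}=\sum_\mp\frac1{2|G_\mp|}\sum_{g\in G_\mp}\e(\fq(g))=2^{-n/2}s_o\,\e(n/8).
\]
Let $g_0$ be the index of the unit. The relation $(STS)_{00}=T_{00}^{-2}S_{00}$ becomes
\[
S_{00}=2^{-n/2}s_o\,T_{00}^3\,\e\bigl(n/8-\fq(g_0)\bigr).
\]
Taking moduli gives $\cH_0=2^n\lambda^{-1}N_-N_+$, which proves (i). In (iv), $g_0=j_0$, and the phase is $\e(3\#R/4-\#R/4)=(-1)^{\#R}$.

\emph{Proof of \textup{(ii)}.} Choose $\sigma$ with $\sigma\lambda=\lambda^{-1}$. Then $\sigma(\cH_0)$ is the largest value of $\cH$. By (M1) and (M2), $|\chi_\alpha(\hat\sigma0)|=D_\alpha$ for all $\alpha$. So $D_\alpha^2=\sigma(\cH_0/\cH_\alpha)$. Hence the group $J$ of invertible labels, those with $D_\alpha=1$, is the class of the unit.

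We now follow M\"uger's factorisation argument \cite{Mu03} at the level of matrices. For $j\in J$ we have $d_j=\pm1$ and $S_{j\alpha,\mu}=\chi_j(\mu)S_{\alpha\mu}$. Put $\varrho(j,\mu)=\chi_j(\mu)/d_j$, which is a character in $j$. The symmetry of $S$ and (M3) give
\[
\varrho(j,j'\mu)=\varrho(j,j')\varrho(j,\mu),\qquad t_{j\mu}=t_jt_\mu\,\overline{\varrho(j,\mu)},
\]
and $\varrho$ is symmetric on $J$. Let $J_0$ be its radical. Then $t$ is a character of $J_0$, and $|\sum_Jt_j|^2=|J|\sum_{J_0}t_j$. By Theorem~\ref{thm:spins} and Lemma~\ref{lem:groups}(ii), the left side is $|\sum_P\e(\fq)|^2=2^n=|J|$. So $J_0$ is trivial.

Let $I_0$ be the set of labels $\mu$ with $\varrho(\cdot,\mu)=1$. It is closed under $\mu\mapsto\bar\mu$. Every label is uniquely $j\mu$ with $j\in J$ and $\mu\in I_0$, and
\[
S_{j\mu,j'\mu'}=d_jd_{j'}\varrho(j,j')\,S_{\mu\mu'},\qquad t_{j\mu}=t_jt_\mu .
\]
This is a tensor product. Its second factor has $S$-matrix $\pm2^{n/2}S|_{I_0}$ and satisfies the modular relations after a rescaling of $T$. Its Verlinde numbers are those of $S$ on $I_0$. This factor is $\TFT_0$.

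\emph{Proof of \textup{(iii)}.} The free action of $J$ preserves $S_{0\alpha}^2$. So $I_0=\{o,b\}\sqcup E_-\sqcup E_+$, with the sizes and moduli required in Proposition~\ref{prop:rigid}. The two identity classes have the same twists, so $t_b\sum_Jt_j=\sum_Jt_j\ne0$. Hence $t_b=1$, and $\TFT_0$ is the grafting of two metric groups $(A'_\mp,q'_\mp)$.

Let $l\in4\Z$. Then $t_j^l=1$ on $J$, since $\fq$ has values in $\frac14\Z/\Z$ on $P$. Sum $t_\alpha^l$ over the vacua of one sector, once by the factorisation and once by Theorem~\ref{thm:spins} and Lemma~\ref{lem:groups}(ii). This gives
\[
\sum_{x\in A'_\mp}\e(lq'_\mp(x))=\sum_{x\in A_\mp}\e(lq_\mp(x)).
\]
By Lemma~\ref{lem:gauss}, $(A'_\mp,q'_\mp)$ is isometric to $(A_\mp,q_\mp)$.
\end{proof}

The datum $\mathcal D_\varphi$ with unit $o_{j_0}$ has the normalisation in (iv). The rule agrees with the signs found numerically in \cite[Remark~19.4]{Ev}: negative for $L^2RLR^2$ and $L^2R^2LR$, and positive for $L^2RLRLR^2$ and $L^2R^2LRLR$. The relabelling in (iii) cannot be avoided, because the dictionary does not separate vacua with the same $\cH$ and $\cF$.

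\begin{corollary}[The diagonal words]
\label{cor:diag}
Let $\varphi=L^mR^m$ with $m$ odd. For every modular datum satisfying the dictionary, $\TFT_0$ is the grafting of
\[
\Bigl(\Z_m^2,\ \frac{x_2^2-x_1^2}m\Bigr)\qquad\text{and}\qquad\Bigl(\Z_{m^2+4},\ \frac{-mx^2}{m^2+4}\Bigr).
\]
If $m\ge3$ and $m^2+4$ is prime, this is a Galois conjugate of the modular data of the double of every pseudo-unitary untwisted Haagerup--Izumi category of $\Z_m$.
\end{corollary}

\begin{proof}
The forms $q_\mp$ are invariant under conjugation in $SL(2,\Z)$, so take $\varphi=\begin{psmallmatrix}m^2+1&m\\m&1\end{psmallmatrix}$. Then $A_-=\Z^2/m\Z^2$, the group $A_+$ is generated by $e_1$, and $x\wedge\varphi x=m(x_1^2-x_2^2)-m^2x_1x_2$. Apply Theorem~\ref{thm:main}. By \cite[Corollary~19.6]{Ev} this grafting is a Galois conjugate of the unitary grafting of the linking forms. For $m^2+4$ prime, the latter is the modular data of these doubles \cite[Theorem~A(2)]{GSY26}.
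\end{proof}

\section{\texorpdfstring{The worked example: $LR^2$}{The worked example: LR2}}
\label{sec:example}

This is the shortest word of even trace, with $k=4$ and $\nu=2$. Its equations can be solved without the theory above. In the site order $L,R,R$ they are
\[
(z_1^2-1)^2z_3^2=\eta^2,\qquad z_2(z_2-1)z_3^2=\eta,\qquad z_1^2z_2^2z_3^3(z_3-1)=\eta^2 .
\]
Put $s=z_2z_3$. The first two equations give $z_1^2=1\pm\eta/z_3$ and $z_3=s-\eta/s$. The third becomes $(s^2\pm\eta s-\eta)(s^2-s-\eta)=\eta^2$. After division by $s$, the two signs give
\[
s^3+\epsilon s^2-3\eta s-\epsilon\eta=0,\qquad(s-1-\eta)(s^2-\eta)=0 .
\]
The roots $s\to\pm\sqrt3$ are the identity classes. The root $s=1+\eta$ is a non-degenerate $A_+$ class. The root $s\approx-\epsilon/3$ is a degenerate $A_+$ class, with $z_2\approx-\epsilon^2/9$ and $z_3\approx3/\epsilon$. These are the leading terms given by \eqref{eq:f}. The roots $s^2=\eta$ have $z_3=0$ for every $\epsilon$, so they are not solutions.

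There are therefore $8$ vacua, as Theorem~\ref{thm:complete} states, and $\sum_\alpha\cH_\alpha^{-1}=\frac23$. The datum $\mathcal D_\varphi$ has $G_-=\Z_4$ and $G_+=\Z_{12}$, and its rank is $10$. This is the rank $2k+2$ found in the non-abelian description \cite{GK22}. The abelian system misses the two labels of order $4$.

\appendix

\section{The step identities}
\label{app:steps}

\begin{proof}[Proof of Lemma~\ref{lem:steps}]
Put $p=\sin^2\beta/\sin^2\alpha$ and $p'=\sin^2\beta'/\sin^2\alpha'$. The identity $\sin^2a-\sin^2b=\sin(a-b)\sin(a+b)$ shows that $(y,p,y',p')$ satisfy \eqref{eq:mom} with $\eta=1$. Also
\begin{equation}
1-\frac{e^{\pm i\beta}}y=e^{\mp i\alpha}\frac{\sin\beta}{\sin(\alpha+\beta)} .
\label{eq:factor}
\end{equation}
The product of these two factors is $p/y^2$. Let $\mathcal E$ be the left side of the claimed identity minus the right side.

\emph{The choice of logarithms.} By \eqref{eq:Lambda}, the shift $Y\mapsto Y+2\pi i$ adds $-2\pi i\log p$ to each of $\Psi_\ell(Y,Y')$ and $\Gamma(Y,\beta)$. The shift $Y'\mapsto Y'+2\pi i$ adds $2\pi i\log p'$ to each of $\Psi_\ell(Y,Y')$ and $-\Gamma(Y',\beta')$. So $\mathcal E$ is a holomorphic function of $(\alpha,\beta)$ alone, with values in $\C/4\pi^2\Z$. Its domain is the complement in $\C^2$ of an analytic curve, and is connected.

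\emph{The differential.} By \eqref{eq:Lambda}, \eqref{eq:mom} and \eqref{eq:factor},
\[
d\Psi_\ell=-Y\,d\log p+Y'\,d\log p',\qquad d\Gamma(Y,\beta)=-Y\,d\log p+2\beta\,d\alpha .
\]
Hence $d\bigl(\Psi_\ell-\Gamma(Y,\beta)+\Gamma(Y',\beta')\bigr)=2\beta'\,d\alpha'-2\beta\,d\alpha$. This is $d(\alpha^2)$ for $L$ and $d(\beta^2)$ for $R$. So $\mathcal E$ is constant.

\emph{The constant.} Take real logarithms. For $L$, fix $\beta\in(0,\pi/2)$ and let $\alpha\to0^+$. Then $Y$ and $Y'$ tend to $+\infty$, so all the terms $\Lambda$ tend to $0$. The remaining terms are $-(Y'-Y)^2-\alpha^2$, and these tend to $0$ because $y'/y\to1$. For $R$, fix $\alpha\in(0,\pi/2)$ and let $\beta\to0$. Then $Y$ and $Y'$ tend to $0$, so $\Psi_R\to\pi^2/6$ and both terms $\Gamma$ tend to $\pi^2/3$. In both cases $\mathcal E=0$.
\end{proof}

\end{document}
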